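\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs,hyperref}
\numberwithin{equation}{section}
\newtheorem{theoremintro}{Theorem}
\renewcommand{\thetheoremintro}{\Alph{theoremintro}}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[equation]{Remark}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\F}{\mathbb F}
\newcommand{\cA}{\mathcal A}
\newcommand{\cC}{\mathcal C}
\newcommand{\cK}{\mathcal K}
\newcommand{\cP}{\mathcal P}
\newcommand{\cS}{\mathcal S}
\newcommand{\cT}{\mathcal T}
\newcommand{\cW}{\mathcal W}
\newcommand{\Lotimes}{\otimes^{\mathbf L}}
\DeclareMathOperator{\Tors}{Tors}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\rk}{rk}

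\title{Torsion in the homology of unordered configurations:\\ all surfaces at the prime 2, all primes on the torus}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the integral homology of $B_k(\Sigma_g)$, the unordered configuration space of $k$ points in a closed orientable surface of genus $g\geq1$.
First, we give a closed formula for its $2$-primary torsion in every genus, weight and degree.
For $\ell\geq4$ a power of $2$, elements of order $\ell$ occur if and only if $g\geq\ell-1$, and then first at $k=\ell$.
Secondly, we determine $H_*(B_k(\Sigma_1);\Z)$ for all $k$.
This extends the threshold theorem of Idrissi--Roca i Lucio from odd primes $p$ and weights $k\leq2p$ to all primes and all weights.
Finally, we determine the $2$-primary torsion for the remaining connected surfaces of finite type.
\end{abstract}

\tableofcontents

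\section*{Introduction}
\addcontentsline{toc}{section}{Introduction}

Let $B_k(S)$ be the space of $k$-element subsets of a surface $S$, and let $\Sigma_g$ be the closed orientable surface of genus $g$.
For $g\geq1$, the homology of $B_k(\Sigma_g)$ is that of the surface braid group on $k$ strands.
For every surface of finite type, the rational Betti numbers of $B_k(S)$ are known from Drummond-Cole--Knudsen~\cite{DCK}, and the mod-$2$ Betti numbers from B\"odigheimer--Cohen--Taylor~\cite{BCT}.
The integral cohomology was computed for the plane by Vainshtein~\cite{Vai} and for the sphere by Schiessl~\cite{Sch}.
For orientable surfaces with one boundary curve and odd $p$, Bianchi--Stavrou~\cite{BS} computed the mod-$p$ homology and showed that $p$ kills all the $p$-primary torsion.

For the closed torus, Napolitano~\cite{Nap} tabulated the integral cohomology for $k\leq6$, and Chen--Zhang~\cite{CZ} excluded odd $p$-torsion for $k\leq p$.
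Idrissi--Roca i Lucio~\cite{IR} recently found where odd torsion begins.
They prove that for odd $p$ there is no $p$-torsion when $k<2p$.
When $k=2p$, they show that there is none in degrees $2p$ and $2p+1$, and that there is some in degree $2p-2$ exactly when $p\geq5$.
They leave open the size of this last group, the degree $2p-1$, the existence of $3$-torsion, and all higher weights and genera.

We remove the restrictions on the prime, the weight and the degree for the torus.
At the prime $2$, which is our main subject, we also remove the restriction on the surface.
At this prime the known Betti numbers give the number of cyclic summands, and the problem is to find their orders.
These orders turn out to be unbounded as the genus grows.

\subsection*{Main results}

For a field $F$, put $P_F(S)=\sum_{k,d}\dim H_d(B_k(S);F)\,s^kt^d$.
For a power $\ell>1$ of a prime $p$, let $T_\ell(S)$ be the series whose coefficient of $s^kt^d$ is the number of cyclic summands of order at least $\ell$ in the $p$-primary torsion of $H_d(B_k(S);\Z)$.
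By universal coefficients,
\[
(1+t)\,T_p(S)=P_{\F_p}(S)-P_\Q(S).
\]
Thus the $2$-local homology is determined by the known Betti numbers (see Remark~\ref{rem:betti}) and the series $T_4,T_8,\dots$.

Fix $g$, and let $\ell=2^{r+1}$ with $r\geq1$. For $i\geq0$ and $j\geq1$, put
\begin{gather*}
m_{i,j}=\binom{2g+j-1}{i+j}\binom{i+j-1}{i},\\
N_\ell(x,u)=\frac{x^{\ell-1}u}{u+x}
\left(\frac{x(1-x^2)}{1-x^\ell}\Bigl(\frac{1+x}{1-u}\Bigr)^{2g}
+u\prod_{n=1}^r\frac1{1-x^{2^n-1}u}\right).
\end{gather*}
The bracket vanishes at $u=-x$, so $N_\ell$ is a power series. Define
\[
c_\ell(i,j)=
\begin{cases}
\text{the coefficient of $x^iu^j$ in }N_\ell,& i\leq g,\\[2pt]
\sum_{n\geq1}\bigl(m_{i+n\ell-2,j}-m_{i+n\ell,j}\bigr),& i>g,
\end{cases}
\qquad
c_\ell(n)=\sum_{\substack{i+2j=n\\ i\geq0,\ j\geq1}}c_\ell(i,j).
\]

\begin{theoremintro}\label{thmA}
Let $g\geq1$ and let $\ell\geq4$ be a power of $2$.
The number of cyclic summands of order at least $\ell$ in the $2$-primary torsion of $H_d(B_k(\Sigma_g);\Z)$ is
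\[
c_\ell(d+2)+c_\ell(d-1)\ \text{ if }d<k,\qquad
c_\ell(d-1)\ \text{ if }d=k,\qquad
0\ \text{ if }d>k.
\]
\end{theoremintro}

For example, when $g=4$ and $k>d$, the number of summands $\Z/4$ in degrees $d=3,\dots,8$ is $1,8,1,38,16,121$.
The formula gives an exact threshold for every power of $2$.

\begin{theoremintro}\label{thmB}
Let $g\geq1$ and let $\ell\geq4$ be a power of $2$.
Then $H_d(B_k(\Sigma_g);\Z)$ contains an element of order $\ell$ if and only if one of the following holds:
\begin{enumerate}
\item $g\geq\ell$, and either $\ell-1\leq d<k$ or $\ell+2\leq d=k$;
\item $g=\ell-1$, and either $\ell-1=d<k$ or $\ell+2=d\leq k$.
\end{enumerate}
In particular, the exponent of the $2$-primary torsion of $\bigoplus_kH_*(B_k(\Sigma_g);\Z)$ is the largest power of $2$ not exceeding $g+1$.
\end{theoremintro}

On the torus we obtain all the integral homology groups. Write
\[
P=P_\Q(\Sigma_1)=1+\frac{s(1+t)^2(1+s^3t^3)}{(1-s)(1-s^2t^2)^2},
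\qquad
W_p=\prod_{n\geq1}\frac{1+s^{2p^n}t^{2p^n-1}}{1-s^{2p^n}t^{2p^n-2}}.
\]

\begin{theoremintro}\label{thmC}
For every prime $p$, the $p$-primary torsion of $H_*(B_k(\Sigma_1);\Z)$ is killed by $p$, and
\[
(1+t)\,T_p(\Sigma_1)=
\begin{cases}
\displaystyle\frac{1+st^2}{(1-s)(1-st)^2}\prod_{n\geq1}\frac1{1-s^{2^n}t^{2^n-1}}-P,&p=2,\\[12pt]
\displaystyle P\,(W_3-1)-\frac{(1+t)s^6t^4}{1-s^3}\,W_3,&p=3,\\[10pt]
P\,(W_p-1),&p\geq5.
\end{cases}
\]
\end{theoremintro}

So for $p\geq5$, the class found in~\cite{IR} generates all the $p$-torsion in weight $2p$.
The first $3$-torsion occurs in weight $7$, where it is $\Z/3$, $(\Z/3)^2$, $\Z/3$ in degrees $4,5,6$.

\begin{theoremintro}\label{thmD}
Let $S$ be a closed connected surface with $n\geq0$ points removed, and let $\ell\geq4$ be a power of $2$.
\begin{enumerate}
\item If $S=S^2$, then $T_\ell(S)=s^{\ell/2+1}t/(1-s^{\ell/2})$.
\item If $S$ is orientable of genus $g$ and $n\geq1$, then
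\[
T_\ell(S)=\frac{(1+st)^{n-1}}{(1-s)(1-s^2t^2)^{2g+n-1}}\sum_{i\geq0}c_\ell(i,1)\,s^{i+1}t^i.
\]
\item If $S$ is non-orientable, then $H_*(B_k(S);\Z)$ has no odd torsion, and
\[
T_\ell(S)=\frac{s^\ell t^{\ell-1}}{1-s^\ell t^\ell}\,P_\Q(S).
\]
\end{enumerate}
\end{theoremintro}

The sphere, which is the subject of~\cite{Sch}, is included to complete the list.

\subsection*{Proof strategies}

We start from Randal-Williams' description of compactified configuration spaces as a derived quotient of symmetric products~\cite[Theorem~1.1]{RW}.
He works out its rational consequences and points out that it applies to other coefficients.
For orientable surfaces it reduces the integral cohomology to a $\Tor$ group over a divided power algebra $D$ on one generator.
For surfaces with one boundary curve, this reduction is the dual of~\cite[Theorem~B]{BS}.

The generator of $D$ acts through a multiple of $2$.
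At the prime $2$, a change of variables therefore separates a small complex from a remainder whose homology is killed by $2$.
The torsion of the small complex is governed by the cokernel of the symplectic form $\omega$ on the syzygies of the Koszul complex of $H=H_1(\Sigma_g)$.

Computing this cokernel is the main step.
For the exterior algebra $\Lambda H$ itself, the answer is due to Lee--Packer~\cite{LP}; see also Faulkner Valiente--Miller Eismeier~\cite{FM}.
For the syzygies we use the action of all the divided powers of $\omega$.
Above the middle degree, we show that their duals behave as free $D$-modules.
Up to the middle degree the syzygies themselves need not be free, and we measure the failure by comparing the Koszul complex with Tate's resolution.
These two arguments give the two cases in the definition of $c_\ell(i,j)$.

On the torus the change of variables also works for $p\geq5$.
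For $p=3$ one additional term survives, and we compute its effect directly.

\subsection*{Outlook}

We do not evaluate the odd-primary torsion for closed orientable surfaces of genus at least $2$, although the complex of Proposition~\ref{prop:model} computes it.
Our results are additive: they describe neither the cup product nor the action of the mapping class group.

\section{Background}

We set up notation and describe the two resolutions from which the chain model is assembled.

\subsection{Notation}

Let $p$ be a prime and $R=\Z_{(p)}$.
Exterior algebras $\Lambda$ and divided power algebras $\Gamma$ are taken over $R$, except in Sections~\ref{sec:sym} and~\ref{sec:derived} and wherever $\Z$ is indicated.
The number $k$ of points is the \emph{weight}.

A bounded complex $(C,\partial)$ of finitely generated free $R$-modules is a direct sum of shifted copies of $R$ and of $R\xrightarrow{p^n}R$ with $n\geq0$. Hence
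\begin{equation}\label{eq:scale}
p\cdot\Tors H(C,p\partial)\cong\Tors H(C,\partial).
\end{equation}
Moreover, if $H(C)$ is free, then $C$ is homotopy equivalent to $H(C)$.
We apply these facts one weight at a time.

\subsection{Tate's resolution}\label{sec:tate}

Let $D=\Gamma(y)$, with $y$ in degree $2$, and let $D^+$ be its augmentation ideal.
The element $y_n=y^{p^n}/p^{(p^n-1)/(p-1)}$ is a unit multiple of $y^{[p^n]}$.
The monomials in the $y_n$ with exponents less than $p$ form a basis of $D$, so
\begin{equation}\label{eq:presentation}
D=R[y_0,y_1,\dots]/(y_n^p-py_{n+1}:n\geq0).
\end{equation}
Following Tate~\cite{Tat}, consider the differential graded algebra
\[
\cP=D\otimes\Lambda(\xi_0,\xi_1,\dots)\otimes\Gamma(\eta_0,\eta_1,\dots),
\qquad
\partial\xi_n=y_n,\quad
\partial\eta_n=y_n^{p-1}\xi_n-p\xi_{n+1},
\]
with $\xi_n$ and $\eta_n$ in homological degrees $1$ and $2$.
All our differentials satisfy $\partial x^{[m]}=x^{[m-1]}\partial x$.
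Modulo $p$, the complex $\cP$ is the tensor product of the periodic resolutions of $\F_p$ over the rings $\F_p[y_n]/(y_n^p)$.
By Nakayama's lemma in each internal degree, $\cP$ is a free resolution of $R$ over $D$.

Put
\[
\cW=\bigotimes_{n\geq0}\Lambda(\xi_{n+1})\otimes\Gamma(\eta_n),\qquad \partial\eta_n=-p\xi_{n+1}.
\]
Each factor, and hence any tensor product of these factors, is the direct sum of $R$ and of shifted copies of $R\xrightarrow{p}R$.

\begin{lemma}\label{lem:split}
Let $\cA$ be a torsion-free commutative differential graded $D$-algebra, and let $z_n\in\cA$ be the image of $y_n$.
If $z_n^{p-1}\in p\cA$ for all $n$, then
\[
\cA\otimes_D\cP\cong\bigl(\cA\otimes\Lambda(\xi_0)\bigr)\otimes\cW .
\]
The first factor is the cone of multiplication by $z_0$ on $\cA$.
\end{lemma}

\begin{proof}
Make the triangular change of generators $\xi'_{n+1}=\xi_{n+1}-p^{-1}z_n^{p-1}\xi_n$.
Then $\partial\xi'_{n+1}=z_{n+1}-z_n^p/p=0$ and $\partial\eta_n=-p\xi'_{n+1}$.
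\end{proof}

\subsection{The Koszul complex}\label{sec:koszul}

Let $H=H_1(\Sigma_g;R)$, with symplectic basis $a_1,b_1,\dots,a_g,b_g$, and put $\omega=\sum a_ib_i\in\Lambda^2H$.
Let $\widetilde H$ be a second copy of $H$. The Koszul complex is
\[
V=\Lambda H\otimes\Gamma\widetilde H,\qquad
V^{i,j}=\Lambda^iH\otimes\Gamma^j\widetilde H,\qquad
\delta\tilde h=h,\quad\delta h=0\quad(h\in H).
\]
Its differential has bidegree $(1,-1)$, and its homology is $R=V^{0,0}$.
We make it a complex of $D$-modules by letting $y^{[n]}$ act as $\omega^n/n!$. Put
\[
M=V/\delta V,\qquad Q=M/\omega M,\qquad Q^n=\bigoplus_{i+2j=n}Q^{i,j}.
\]
We write $V_j=V^{*,j}$ and $M_j=M^{*,j}$; these are $D$-modules graded by $i$.
We have $M_0=R$, and for $j\geq0$ there are $D$-linear exact sequences
\begin{equation}\label{eq:syzygy}
0\longrightarrow M^{i-1,j+1}\xrightarrow{\ \delta\ }V^{i,j}\longrightarrow M^{i,j}\longrightarrow0 .
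\end{equation}
In particular $M$ is free over $R$. Induction on $i$ gives $\rk M^{i,j}=m_{i,j}$ for $j\geq1$.

For a bigraded module $E$, write $[E]=\sum\rk E^{i,j}\,x^iu^j$, using dimensions if $E$ is a vector space.
Thus $[V]=(1+x)^{2g}(1-u)^{-2g}$.
If $E$ is a complex of vector spaces with differential $\delta$ of bidegree $(1,-1)$, then $[\delta E]=(x/u)([E/\delta E]-[H(E)])$. Therefore
\begin{equation}\label{eq:coker-series}
[E/\delta E]=\frac{u[E]+x[H(E)]}{u+x}.
\end{equation}
The coefficient of $x^i$ on the left depends only on $[E]$ modulo $x^{i+1}$ and on $[H(E)]$ modulo $x^i$.

\subsection{Simplicial symmetric algebras}\label{sec:sym}

Our simplicial abelian groups are degreewise free, and we identify them with chain complexes by the Dold--Kan correspondence.
We use the following classical facts~\cite{Car,Dol,Mil}.
The degreewise symmetric algebra functor $\Sym$ preserves homotopy equivalences.
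It takes direct sums to tensor products, and homotopy pushouts to derived tensor products.
With the shuffle product, the normalized complex $N\Sym L$ is a torsion-free graded-commutative differential graded algebra.
In it, $n!$ divides the $n$th power of each element of positive even degree, and in its reduction modulo $2$, elements of positive degree have square zero.
If $L=L_0\oplus L_1[1]\oplus L_2[2]$ has zero differential, then the resulting algebra map
\begin{equation}\label{eq:iota}
\iota:\Sym L_0\otimes\Lambda L_1\otimes\Gamma L_2\longrightarrow N\Sym L
\end{equation}
is a quasi-isomorphism.
By the K\"unneth theorem, this is the calculation of the homology of the symmetric products of a point, a circle and a $2$-sphere.

\section{The chain model}

We derive a small complex for $H^*(B_k(\Sigma_g);R)$, and express the torsion of its main subcomplex in terms of $Q$.

\subsection{A derived tensor product}\label{sec:derived}

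Let $S=\bar S\setminus Z$, where $\bar S$ is a closed connected surface and $Z$ is finite.
An ordered triangulation of $\bar S$ having $Z$ among its vertices defines a simplicial set $X$.
Let $L=\Z[X]/\Z[Z]$, and let $L^o$ be its analogue with coefficients in the orientation system.
Thus $L^o$ is generated by pairs $(\sigma,o)$ of a simplex and a local orientation along it, with $(\sigma,-o)=-(\sigma,o)$.
The homology of $L$ is the Borel--Moore homology of $S$, and $H_i(L^o)=H^{2-i}(S;\Z)$. Define
\[
\phi:L\to\Sym^2L^o,\quad\sigma\mapsto(\sigma,o)^2,
\qquad
\cT(\phi)=\Sym L^o\Lotimes_{\Sym L}\Z ,
\]
where $L^o$ has weight $1$ and $L$ has weight $2$.
The next lemma is a linear form of~\cite[Theorem~1.1]{RW}. The homotopy argument appears rationally in~\cite[Section~2.4]{RW}.

\begin{lemma}\label{lem:derived}
The group $H^d(B_k(S);\Z)$ is the homology of $\cT(\phi)$ in weight $k$ and degree $2k-d$.
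The homology of $\cT(\phi)$ is unchanged if $L$ and $L^o$ are replaced by homotopy equivalent objects, or if $\phi$ is replaced by a homotopic map.
\end{lemma}

\begin{proof}
A polynomial ring is free over the subring generated by the squares of its variables.
Hence $\cT(\phi)$ is equivalent to the quotient of $\Sym L^o$ by these squares.
In weight $k$, this quotient consists of the twisted chains of $X^k/\mathfrak S_k$, relative to the tuples having a repeated entry or an entry in $Z$.
The complement of the realization of this subobject is the $2k$-manifold $B_k(S)$.
On it the twist is the orientation system, because permuting even-dimensional factors preserves orientation.
Poincar\'e duality gives the first assertion.

Invariance under homotopy equivalences follows from Section~\ref{sec:sym}.
A homotopy from $\phi$ to $\phi'$ is a map $h:L\otimes\Z[\Delta^1]\to\Sym^2L^o$, and the inclusions of its two ends induce equivalences $\cT(\phi)\to\cT(h)\leftarrow\cT(\phi')$.
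\end{proof}

\subsection{The complex for a closed orientable surface}

Let
\[
\cA=R[e]/(e^2)\otimes\Gamma(v)\otimes V,\qquad\partial=2e\delta .
\]
We make $\cA$ a $D$-algebra by sending $y$ to $z=2(ev-\omega)$. This differs from the action on $V$ in Section~\ref{sec:koszul}. Put
\[
\cC=\cA\otimes_D\cP,\qquad\cK=\cA\otimes\Lambda(\xi_0)\subset\cC .
\]
The generators are graded as follows, so that $\partial$ preserves the weight and raises the degree by $1$.
\begin{center}
\begin{tabular}{@{}lcccccc@{}}
\toprule
&$v$&$H$&$e$&$\widetilde H$&$\xi_n$&$\eta_n$\\
\midrule
Weight&$1$&$1$&$1$&$2$&$2p^n$&$2p^{n+1}$\\
Degree&$0$&$1$&$2$&$2$&$2p^n-1$&$2p^{n+1}-2$\\
\bottomrule
\end{tabular}
\end{center}
In this grading, the generating series of the ranks of $\cW$ is $W_p$.

\begin{proposition}\label{prop:model}
The cohomology of $\cC$ in weight $k$ is $H^*(B_k(\Sigma_g);R)$.
\end{proposition}

\begin{proof}
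By Lemma~\ref{lem:derived}, we may replace $L=L^o$ by $H_*(\Sigma_g;\Z)$ with zero differential.
Let $e$ be the class of a point and $v$ the fundamental class.
The source of~\eqref{eq:iota} is then $\cS=\Z[e]\otimes\Lambda_\Z H_1(\Sigma_g;\Z)\otimes\Gamma_\Z(v)$.
The map $\phi$ is the diagonal followed by multiplication. With a suitable sign convention for the symplectic basis, it follows that
\[
\phi_*e=e^2,\qquad\phi_*h=2eh\quad(h\in H_1),\qquad\phi_*v=2(ev-\omega).
\]
The homotopy class of a chain map out of a free complex with zero differential is determined by its effect on homology.
So we may assume that $\phi$ sends each basis element $x$ to $\iota(\phi_*x)$.
Then $\iota$ strictly intertwines the algebra endomorphisms of $\cS$ and of $N\Sym L$ induced by $\phi$.
Indeed, it does so on the generators, hence also on the divided powers of $v$, since the target is torsion-free.
The bar construction and the Eilenberg--Zilber theorem now give $\cT(\phi)\simeq\cS\Lotimes_\cS\Z$, where $\cS$ acts on itself through $\phi_*$.

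Tensor with $R$, and resolve $R$ separately over the three tensor factors of $\cS$.
Since $e^2$ is not a zero divisor, the first factor replaces $R[e]$ by $R[e]/(e^2)$.
For the second we use the Koszul complex, and for the third we use $\cP$.
The result is $\cC$, with homological degree $n$ in weight $k$ relabelled as $2k-n$.
\end{proof}

\subsection{Reduction to a cokernel}

The differential of $\cK$ is divisible by $2$. We write it as $2\partial'$.

\begin{lemma}\label{lem:K}
Let $g\geq1$. In weight $k$, the torsion of $H^d(\cK,\partial')$ is the direct sum of $\Tors Q^{d+1}$, present if $d\leq k$, and of $\Tors Q^{d-2}$, present if $d\leq k+1$.
\end{lemma}

\begin{proof}
The complex $(\cK,\partial')$ is the cone of multiplication by $ev-\omega$ on $(\cA,e\delta)$.
The cohomology
\[
H(\cA,e\delta)=\Gamma(v)\otimes(R\oplus\delta V\oplus eM)
\]
is free. So the cone is equivalent to the cone of the induced map on cohomology, and the torsion we seek is that of the cokernel of this map.

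On $\delta V$ and on $eM$, the induced map is multiplication by $-\omega$.
On the remaining summand it is $v^{[n]}\mapsto(n+1)ev^{[n+1]}-\omega v^{[n]}$.
Since $g\geq1$, the element $\omega$ is part of a basis of $V^{2,0}\subset\delta V$.
Compose with the automorphism of the target that adds $(n+1)ev^{[n+1]}$ to $\omega v^{[n]}$ and fixes the other vectors of a homogeneous basis.
The map becomes multiplication by $-\omega$ everywhere, with cokernel
\[
\Gamma(v)\otimes\bigl(R\oplus\delta V/(\omega\,\delta V+R\omega)\oplus eQ\bigr).
\]
By~\eqref{eq:syzygy}, $\delta$ identifies $\bigoplus_{j\geq1}Q^{*,j}$ with $\delta V/\omega\,\delta V$.
The further quotient by $R\omega$ only affects $V^{2,0}$, and leaves it free.
Finally, $\delta Q^n$ has weight and degree $n-1$, while $eQ^n$ has weight $n+1$ and degree $n+2$.
\end{proof}

\section{The cokernel of the symplectic form}\label{sec:cokernel}

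In this section $p=2$, and $D$ acts on $V$ and $M$ through $\omega$.
We prove the following statement, first for $i>g$ and then for $i\leq g$.

\begin{proposition}\label{prop:Q}
Let $r\geq1$, $\ell=2^{r+1}$ and $j\geq1$.
Then $Q^{i,j}$ has exactly $c_\ell(i,j)$ finite cyclic summands of order at least $2^r$.
\end{proposition}

\subsection{Freeness of the exterior algebra}

Call a graded $D$-module \emph{free through degree $c$} if it receives a surjection from a graded free module that is bijective in degrees at most $c$.
The next lemma is a reformulation of results of Wilson and Bier on inclusion matrices~\cite{Wil,Bie}. We include a proof.

\begin{lemma}\label{lem:free}
The $D$-module $\Lambda H$ is free through degree $g+1$.
\end{lemma}

\begin{proof}
Sort the monomials of $\Lambda H$ by their unpaired letters $a_i$ or $b_i$.
This decomposes $\Lambda H$ into modules $E_h=R[\omega_1,\dots,\omega_h]/(\omega_i^2)$, shifted by $g-h$, where the variables stand for products $a_ib_i$.
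The element $y^{[n]}$ acts as the elementary symmetric function $\sigma_n$.
It suffices to show that $E_h$ is free through degree $h+1$.

Over $E_h/D^+E_h$ we have $\prod_i(1+\omega_iT)=1$.
So for every subset $J\subset\{1,\dots,h\}$,
\[
\prod_{i\in J}(1+\omega_iT)=\prod_{i\notin J}(1-\omega_iT),
\]
and $\sigma_m(\omega_i:i\in J)=0$ whenever $m>h-|J|$.
Consider a monomial with indices $i_1<\dots<i_n$, and suppose that $i_m<2m$ for some $m$.
The set $J=\{i_1,\dots,i_m\}\cup\{i:i>i_m\}$ omits $i_m-m<m$ indices.
Multiplying its relation by $\omega_{i_{m+1}}\cdots\omega_{i_n}$ expresses our monomial in terms of monomials with larger index sum.
Hence $E_h$ is generated over $D$ by the monomials with $i_m\geq2m$ for all $m$.

For $2n\leq h+1$, the ballot formula shows that there are $\binom hn-\binom h{n-1}$ such monomials of length $n$.
The free module on all these generators therefore has rank $\binom hn$ in degree $2n\leq h+1$.
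This is also the rank of $E_h$, so the surjection is bijective in these degrees.
\end{proof}

\begin{lemma}\label{lem:tor}
Let $U$ be a quotient of $D$ by a homogeneous ideal.
For $n\geq1$, the module $\Tor_n^D(U,V_j)$ vanishes in degrees less than $g+2n$.
If $U_0=R$, then $\Tor_1^D(U,V_j)$ is torsion-free in degree $g+2$.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:free}, $V_j$ is the quotient of a free module by an $R$-free submodule $E$ concentrated in degrees at least $g+2$.
Thus $\Tor_n^D(U,V_j)$ embeds in $\Tor^D_{n-1}(U,E)$.
By the bar resolution, the latter is a subquotient of $U\otimes(D^+)^{\otimes(n-1)}\otimes E$, which starts in degree at least $g+2n$.
For $n=1$, its part of degree $g+2$ is $U_0\otimes E_{g+2}$.
\end{proof}

\subsection{Above the middle degree}

For $E=V_j$ or $M_j$, let $E^\vee$ be the graded $D$-module whose part of degree $q$ is the $R$-dual of the part of degree $2g-q$ of $E$.
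It is $R$-free and non-negatively graded.

\begin{lemma}\label{lem:cofree}
The module $M_j^\vee$ is free through degree $g+1$.
\end{lemma}

\begin{proof}
The pairing $\Lambda^qH\otimes\Lambda^{2g-q}H\to\Lambda^{2g}H$ gives $V_j^\vee\cong V_j$ as $D$-modules.
Dualizing~\eqref{eq:syzygy} gives exact sequences
$0\to(M_j^\vee)_q\to(V_j^\vee)_q\to(M_{j+1}^\vee)_{q+1}\to0$.
By Lemma~\ref{lem:tor}, the connecting map
\[
\Tor_{n+1}^D(\F_2,M_{j+1}^\vee)_{q+1}\longrightarrow\Tor_n^D(\F_2,M_j^\vee)_q
\]
is onto whenever $n\geq1$ and $q<g+2n$.
If $q\leq g+1$, it follows that $\Tor_1^D(\F_2,M_j^\vee)_q$ is a quotient of $\Tor_{1+m}^D(\F_2,M_{j+m}^\vee)_{q+m}$ for every $m\geq0$.
By the bar resolution, this last group vanishes once $2(1+m)>q+m$.
So the kernel of a minimal free cover of $M_j^\vee$ has no generator in degree at most $g+1$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:Q} for $i>g$]
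The map $\omega:M^{i-2,j}\to M^{i,j}$ is the transpose of
$y:(M_j^\vee)_{2g-i}\to(M_j^\vee)_{2g-i+2}$, which lies in the range of Lemma~\ref{lem:cofree}.
In that range, the number of free generators of degree $q$ is $m_{2g-q,j}-m_{2g-q+2,j}$.
Since $y\cdot y^{[n-1]}=ny^{[n]}$, each generator of degree $2g-i+2-2n$ with $n\geq1$ contributes a diagonal entry $n$. Hence
\begin{equation}\label{eq:upper}
Q^{i,j}\cong\bigoplus_{n\geq1}(R/n)^{\,m_{i+2n-2,j}-m_{i+2n,j}}\qquad(i>g).
\end{equation}
The summands of order at least $2^r$ are those with $\ell\mid2n$.
\end{proof}

\subsection{Up to the middle degree}

Let $I_r=(y_0,\dots,y_{r-1})\subset D$, so that $Q=M/I_1M$.
We first relate these ideals to multiplication by powers of $2$.

\begin{lemma}\label{lem:ideal}
Multiplication by $2^{r-1}$ induces an injection $D/I_r\to D/I_1$.
The algebra $D/(2,I_r)$ has as basis the $y^{[n]}$ with $2^r\mid n$.
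\end{lemma}

\begin{proof}
Let $n\geq1$ have $2$-adic valuation $\nu$.
In degree $2n$, the ideal $I_r$ is spanned by the elements $\binom n{2^m}y^{[n]}$ with $m<r$.
For $m\leq\nu$, the integer $\binom{n-1}{2^m-1}$ is odd by Lucas' theorem, so $\binom n{2^m}=\frac n{2^m}\binom{n-1}{2^m-1}$ has valuation $\nu-m$.
Thus $(D/I_r)_{2n}=R/2^{\max(0,\nu-r+1)}$, while $(D/I_r)_0=R$. Both assertions follow.
\end{proof}

Bigrade $\cP$ by placing $y$, $\xi_n$ and $\eta_n$ in bidegrees $(2,0)$, $(2^{n+1}-1,1)$ and $(2^{n+2}-2,2)$.
Its differential then has bidegree $(1,-1)$, like that of $V$. Put
\[
\Pi=\prod_{n=1}^r\frac1{1-x^{2^n-1}u},\qquad
\tau=\frac{x\bigl((1-x^{\ell-2}u^2)\Pi-1-xu\bigr)}{u+x}.
\]

\begin{lemma}\label{lem:tate-quotient}
The complex $\cP/(2,I_r)\cP$ has homology with series $\Pi$.
The free part of $H(\cP/I_r\cP)$ has series $1+xu$.
Its torsion subgroup is an $\F_2$-vector space with series $\tau$, and injects into $H(\cP/(2,I_r)\cP)$.
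For $r=1$ there is no torsion.
\end{lemma}

\begin{proof}
As a complex, $\cP/I_r\cP$ is the tensor product of
\[
\cP_r=\Lambda(\xi_0,\dots,\xi_{r-1})\otimes\Gamma(\eta_0,\dots,\eta_{r-2})
\quad\text{and}\quad
\cP'_r=D/I_r\otimes\Lambda(\xi_r,\dots)\otimes\Gamma(\eta_{r-1},\dots).
\]
For $r=1$, the factor $\cP_1=\Lambda(\xi_0)$ has zero differential.
The tensor product computes $\Tor^D(D/y,R)$, which is $R$ in homological degrees $0$ and $1$ and zero otherwise, since $y$ is not a zero divisor.
Hence $H(\cP'_1)=R$.
By~\eqref{eq:presentation}, shifting indices identifies $\cP'_r$ with $\cP'_1$, apart from the internal grading.
So $\cP_r\to\cP/I_r\cP$ is a quasi-isomorphism for every $r$.

By Section~\ref{sec:tate}, $\cP_r$ is the sum of $\Lambda(\xi_0)$ and of complexes $R\xrightarrow2R$.
Its series is $(1-x^{\ell-2}u^2)\Pi$, so the targets of these two-term complexes have series $\tau$.
Modulo $2$, the periodic resolutions with index at least $r$ contribute only $\F_2$, and
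\[
H(\cP/(2,I_r)\cP)=(\cP_r/2)\otimes\Gamma(\eta_{r-1}).
\]
This has series $\Pi$, and the torsion of $H(\cP_r)$ injects into $\cP_r/2$.
\end{proof}

Both $\cP$ and $V$ resolve $R$ over $D$, and $\cP$ is free. So there is a comparison map $\cP\to V$.

\begin{lemma}\label{lem:comparison}
Let $U$ be a quotient of $D$ by a homogeneous ideal.
The map $H^{i,j}(U\otimes_D\cP)\to H^{i,j}(U\otimes_DV)$ is bijective for $i<g$ and injective for $i=g$.
If $U_0=R$, it is bijective on torsion subgroups for all $i\leq g$.
\end{lemma}

\begin{proof}
This is the edge map of the spectral sequence
\[
E^1_{j,n}=\Tor_n^D(U,V_j)\Longrightarrow\Tor^D_{j+n}(U,R).
\]
Place the part of degree $q$ of $E^1_{j,n}$ in bidegree $(q-n,j+n)$.
This agrees with the bigrading of $\cP$, and all differentials have bidegree $(1,-1)$.
By Lemma~\ref{lem:tor}, the terms with $n\geq1$ have first degree at least $g+n$.
This proves injectivity for $i\leq g$ and surjectivity for $i<g$.
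For $i=g$, the only possible obstruction to surjectivity is the second differential.
It embeds the cokernel in the part of degree $g+2$ of $E^2_{j-2,1}$.
That group is a subgroup of $\Tor_1^D(U,V_{j-2})_{g+2}$, because $\Tor_1$ vanishes in degree $g+1$.
If $U_0=R$, the cokernel is therefore torsion-free by Lemma~\ref{lem:tor}.
\end{proof}

The module $M/I_rM$ is the cokernel of $\delta$ on $V/I_rV$, so it contains $H(V/I_rV)$.

\begin{lemma}\label{lem:multiples}
For $i\leq g$, there is an isomorphism
\[
2^{r-1}Q^{i,j}\cong(M/I_rM)^{i,j}\big/\Tors H^{i,j}(V/I_rV).
\]
\end{lemma}

\begin{proof}
Multiplication by $2^{r-1}$ induces a commutative square
\[
\begin{array}{ccc}
(M/I_rM)^{i,j}&\xrightarrow{\ \delta\ }&(V/I_rV)^{i+1,j-1}\\[3pt]
\big\downarrow{\scriptstyle\mu}&&\big\downarrow\\[3pt]
Q^{i,j}&\xrightarrow{\ \delta\ }&(V/I_1V)^{i+1,j-1}.
\end{array}
\]
The image of $\mu$ is $2^{r-1}Q^{i,j}$.
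The right vertical map is injective by Lemmas~\ref{lem:free} and~\ref{lem:ideal}, since $i+1\leq g+1$.
So if $\mu(\alpha)=0$, then $\delta\alpha=0$. Moreover $2^{r-1}\alpha=0$, because $I_1\subset I_r$.
Conversely, if $\alpha$ is torsion and $\delta\alpha=0$, then $\mu(\alpha)$ is a torsion element of $H^{i,j}(V/I_1V)$.
That group is torsion-free by Lemmas~\ref{lem:tate-quotient} and~\ref{lem:comparison}.
Thus $\ker\mu=\Tors H^{i,j}(V/I_rV)$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:Q} for $i\leq g$]
The number to be computed is
\begin{equation}\label{eq:count}
\dim\bigl((2^{r-1}Q^{i,j})\otimes\F_2\bigr)-\rk Q^{i,j}.
\end{equation}
We work with series modulo $x^{g+1}$.
By Lemmas~\ref{lem:free} and~\ref{lem:ideal}, the complexes $V/(2,I_r)V$ and $(V/I_1V)\otimes\Q$ have series $\frac{1-x^2}{1-x^\ell}[V]$ and $(1-x^2)[V]$.
By Lemmas~\ref{lem:tate-quotient} and~\ref{lem:comparison}, their homologies have series $\Pi$ and $1+xu$ modulo $x^g$.
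Hence~\eqref{eq:coker-series} gives
\[
[M/(2,I_r)M]\equiv\frac{u\frac{1-x^2}{1-x^\ell}[V]+x\Pi}{u+x},
\qquad
[Q]\equiv\frac{u(1-x^2)[V]+x(1+xu)}{u+x}.
\]
The same two lemmas show that, for $i\leq g$, the group $\Tors H(V/I_rV)$ has series $\tau$ and injects into $H(V/(2,I_r)V)\subset M/(2,I_r)M$.
By Lemma~\ref{lem:multiples}, the series of the numbers~\eqref{eq:count} is therefore
\[
[M/(2,I_r)M]-\tau-[Q]
\equiv\frac{ux^\ell\frac{1-x^2}{1-x^\ell}[V]+x^{\ell-1}u^2\,\Pi}{u+x}=N_\ell .\qedhere
\]
\end{proof}

\section{Proofs of Theorems~\ref{thmA} and~\ref{thmB}: the prime 2}

We combine the two preceding sections, and then locate the non-zero values of $c_\ell$.

\begin{proof}[Proof of Theorem~\ref{thmA}]
Take $p=2$. The image of $y_n$ in $\cA$ is a unit multiple of $2^{2^n}(ev-\omega)^{[2^n]}$, so it is divisible by $2$.
Lemma~\ref{lem:split} gives $\cC\cong\cK\otimes\cW$.
This is the sum of $\cK$ and of shifted copies of $\cK\otimes(R\xrightarrow2R)$, on which multiplication by $2$ is null-homotopic.
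By~\eqref{eq:scale},
\begin{equation}\label{eq:twice}
2\cdot\Tors H(\cC)\cong2\cdot\Tors H(\cK,2\partial')\cong\Tors H(\cK,\partial').
\end{equation}
So the summands of order at least $\ell=2^{r+1}$ in $\Tors H(\cC)$ correspond to those of order at least $2^r$ in $\Tors H(\cK,\partial')$.
The torsion of $H_d(B_k(\Sigma_g);R)$ is isomorphic to that of $H^{d+1}(B_k(\Sigma_g);R)$.
By Proposition~\ref{prop:model} and Lemma~\ref{lem:K}, we must count the summands of $Q^{d+2}$ if $d<k$, and those of $Q^{d-1}$ if $d\leq k$.
Since $Q^{*,0}=R$ is free, Proposition~\ref{prop:Q} gives the result.
\end{proof}

\begin{remark}\label{rem:betti}
The model also recovers the Betti numbers of~\cite{BCT,DCK}.
For $p=2$ the differential of $\cC$ vanishes modulo $2$, so
\[
P_{\F_2}(\Sigma_g)=\frac{1+st^2}{(1-s)(1-st)^{2g}}\prod_{n\geq1}\frac1{1-s^{2^n}t^{2^n-1}}.
\]
For $j\geq1$, the map $\omega:M^{i-2,j}\to M^{i,j}$ is injective for $i\leq g$, by~\eqref{eq:syzygy} and Lemma~\ref{lem:free}.
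It is rationally onto for $i>g$, by~\eqref{eq:upper}.
The proof of Lemma~\ref{lem:K} then gives, for $g\geq1$,
\[
(1-s)P_\Q(\Sigma_g)=1+st^2-s^2t^2+s^3t^3
+\Bigl(\frac1{st}+st^2\Bigr)\sum_{i\geq0,\ j\geq1}|m_{i,j}-m_{i-2,j}|\,(st)^{i+2j}\,t^{-\epsilon_i}.
\]
Here $m_{i,j}=0$ for $i<0$, and $\epsilon_i$ is $1$ if $i>g$ and $0$ otherwise.
For $g=1$ this simplifies to the series $P$ of the introduction.
\end{remark}

\begin{proof}[Proof of Theorem~\ref{thmB}]
By~\eqref{eq:coker-series}, $u([V]-1)/(u+x)=\sum_{j\geq1}m_{i,j}x^iu^j$.
Since $\Pi=1+xu+x^2u^2+O(x^3)$, we obtain
\[
N_\ell=x^{\ell-1}u+x^\ell\Bigl(u^2+\sum_{j\geq1}m_{0,j}u^j\Bigr)
+x^{\ell+1}\Bigl(u^3-u+\sum_{j\geq1}m_{1,j}u^j\Bigr)+O(x^{\ell+2}).
\]
Note also that $m_{i,j}>0$ exactly when $0\leq i<2g$.
So for $i>g$, the number $c_\ell(i,j)$ vanishes unless $i+\ell-2<2g$, which forces $g\geq\ell$.

It follows that $c_\ell(n)=0$ for all $n$ if $g<\ell-1$.
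If $g=\ell-1$, the only non-zero value is $c_\ell(\ell+1)=1$.
Suppose that $g\geq\ell$. Then $c_\ell(n)=0$ for $n\leq\ell$, and $c_\ell(\ell+1)=1$.
Moreover $c_\ell(\ell,j)$ and $c_\ell(\ell+1,j)$ are positive for all $j\geq1$.
This is read off from the expansion, except when $g=\ell$, in which case $c_\ell(\ell+1,j)=m_{2g-1,j}$.
All the $c_\ell(i,j)$ are non-negative by Proposition~\ref{prop:Q}, so $c_\ell(n)>0$ for every $n\geq\ell+1$.

Theorem~\ref{thmA} now gives the criterion.
For the exponent when $g\leq2$, observe that $P_{\F_2}-P_\Q$ contains the term $s^2t$, so there is $2$-torsion.
\end{proof}

\section{Proof of Theorem~\ref{thmC}: the torus}

Let $g=1$, and write $\omega=ab$ and $\xi=\xi_0$.
Then $M^{i,j}=0$ for $i\geq2$, so $Q=M$ is free.
By Lemma~\ref{lem:K}, $H(\cK)$ is free when $p$ is odd. In $\cA$ we have
\[
z^2=-8ev\omega,\qquad z^3=0 .
\]
The second relation settles the primes $p\geq5$, and the first is responsible for the exception at $3$.

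\subsection{The primes other than 3}

For $p=2$, the statement follows from Theorem~\ref{thmB} and Remark~\ref{rem:betti}.
For $p\geq5$, we have $z_n^{p-1}=0$ for all $n$, so Lemma~\ref{lem:split} gives $\cC\simeq H(\cK)\otimes\cW$.
The free module $H(\cK)$ has series $P$, since $\cW\otimes\Q\simeq\Q$.
Hence the torsion is killed by $p$, and $P_{\F_p}=PW_p$.

\subsection{The prime 3}

Let $\theta$ be the surjective chain endomorphism of $\cW$ that lowers the divided power of $\eta_0$ by one.
Since $z_n=0$ for $n\geq1$, the complex $\cC$ is $\cK\otimes\cW$ with the term $-8ev\omega\xi\otimes\theta$ added to its differential.

For a monomial $f=\tilde a^{[m]}\tilde b^{[n]}$, put $f'=b\,\tilde a^{[m+1]}\tilde b^{[n]}$, so that $\delta f'=\omega f$.
By exactness of the Koszul complex, the elements $f$, $f'$, $\omega f$, and $\delta f$ for $f\neq1$, form a basis of $V$.
Multiplying them by $1,e,\xi,e\xi$ decomposes $\cC$ into copies of the complex $\Gamma(v)\otimes\cW$.
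The differential between these copies is twice a matrix with entries in the commutative ring of operators $R[v,\theta]$.
For each $f$, this matrix contains the block
\begin{align*}
f&\longmapsto e\delta f-4v\theta\cdot e\xi\omega f,\\
\xi\delta f&\longmapsto v\cdot e\delta f,\\
\xi f'&\longmapsto v\cdot ef'-e\xi\omega f,
\end{align*}
where the elements involving $\delta f$ are omitted if $f=1$.
The other basis elements with non-zero image are $\xi f$, $f'$, $\xi\omega f$ and $e\xi f$.
Their images involve only $ef$, $\omega f$, $e\xi\delta f$ and $e\omega f$, and do not involve $\theta$.
So the displayed blocks are direct summands of $\cC$.
Their complement is the tensor product of $\cW$ with a direct summand of $\cK$, and its torsion is killed by $3$.

Cancel the unit entries in each block.
If $f\neq1$, what remains is $\xi\delta f\mapsto4v^3\theta\cdot ef'$.
If $f=1$, it is $1\mapsto-4v^2\theta\cdot ef'$.
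On $v^{[n]}\otimes\cW$, we thus get the cone of $\lambda\theta:\cW\to\cW$, where up to a unit
\[
\lambda=(n+1)(n+2)(n+3)\quad\text{if }f\neq1,\qquad
\lambda=(n+1)(n+2)\quad\text{if }f=1 .
\]
Replacing every $\lambda$ by $0$ gives the corresponding decomposition of $\cK\otimes\cW$, whose mod-$3$ cohomology has series $PW_3$.

Suppose that $3\mid\lambda$. The mod-$3$ cohomology of the cone is then the same as for $\lambda=0$.
Its differential is $3$ times that of the cone of $(\lambda/3)\theta$ on $(\cW,\partial/3)$.
This last cone has cohomology $R^2$, because $H(\cW,\partial/3)=R$ and $\theta(1)=0$.
By~\eqref{eq:scale}, the torsion is killed by $3$.

Otherwise $f=1$ and $3\mid n$.
The cone is then quasi-isomorphic to $v^{[n]}\otimes\ker\theta$.
The complex $\ker\theta$ is the tensor product of $\Lambda(\xi_1)$, with zero differential, and of all the factors of $\cW$ but the first.
So its torsion is again killed by $3$.
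Compared with $\lambda=0$, the mod-$3$ series has dropped by $(1+t)s^{n+6}t^4W_3$.
Summing over $n=0,3,6,\dots$ gives
\[
P_{\F_3}(\Sigma_1)=PW_3-\frac{(1+t)s^6t^4}{1-s^3}\,W_3 ,
\]
which completes the proof of Theorem~\ref{thmC}.\qed

\begin{remark}
In weight $6$, Theorem~\ref{thmC} gives no odd torsion, and $H^5(B_6(\Sigma_1);\Z)\cong\Z^9\oplus(\Z/2)^8$.
This agrees with the entry of~\cite[Table~2]{Nap} on which the case $p=3$ of~\cite{IR} rests.
\end{remark}

\section{Proof of Theorem~\ref{thmD}: the other surfaces}

For the remaining orientable surfaces the complex $\cK$ simplifies.
For non-orientable surfaces we return to Lemma~\ref{lem:derived}, and show that most of $\phi$ is null-homotopic.

\subsection{Orientable surfaces}

The isomorphism~\eqref{eq:twice} also holds for $g=0$.
In that case, the only non-zero differential of $(\cK,\partial')$ in weight $k\geq2$ is $\xi_0v^{[k-2]}\mapsto(k-1)ev^{[k-1]}$.
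So there is one summand of order at least $\ell$, in $H_1$, when $\ell\mid2k-2$, and there is none otherwise.
This proves~(1).

Now let $S$ be orientable of genus $g$ with $n\geq1$ punctures.
Then $H_0(L)=0$ and $H_1(L)\otimes R=H\oplus R^{n-1}$.
The map $\phi_*$ vanishes on $H_1(L)$ for degree reasons, and $\phi_*v=-2\omega$ by naturality from the closed surface.
The proofs of Proposition~\ref{prop:model} and of~\eqref{eq:twice} apply with
\[
\cA=\Gamma(v)\otimes\Lambda H\otimes\Lambda(R^{n-1})\otimes\Gamma(R^{2g+n-1}),\qquad\partial=0,\qquad z=-2\omega .
\]
The torsion of $H(\cK,\partial')$ is that of $\cA/\omega\cA$.
By~\eqref{eq:syzygy}, $\Lambda^{i+1}H/\omega\Lambda^{i-1}H$ has the same torsion as $Q^{i,1}$.
It lies in weight $i+1$ and degree $i+1$, so it contributes to homology in degree $i$.
Proposition~\ref{prop:Q} now proves~(2).

\subsection{Non-orientable surfaces}

Let $\epsilon=1$ if $S$ is closed and $\epsilon=0$ otherwise, and let $b=b_1(S)$.
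Write $C_i$ for the complex $\Z\xrightarrow2\Z$ in degrees $i+1$ and $i$.
From the homology of $L$ and $L^o$, we may take
\[
L^o=C_0^{\epsilon}\oplus\Z^b[1]\oplus\Z[2],\qquad
L=\Z^\epsilon\oplus L_+,\qquad L_+=\Z^{b+\epsilon-1}[1]\oplus C_1 .
\]
The ring $\Sym C_0$ is the derived quotient of $\Z[e]$ by $2e$, so its homology is $\Z[e]/(2e)$ in degree $0$.
It follows that $H_1(Y)$ is killed by $2$, where $Y=\Sym^2L^o$.

We claim that $\phi$ is null-homotopic on $L_+$.
In mod-$2$ homology, the diagonal of a class of positive degree is a symmetric tensor.
It is thus a sum of terms $\alpha\otimes\alpha'+\alpha'\otimes\alpha$, and of terms $\alpha\otimes\alpha$ with $\alpha$ of positive degree.
Multiplication kills both kinds of term, so $\phi$ vanishes on $H_*(L_+;\F_2)$.
Since $H_1(Y)$ injects into $H_1(Y;\F_2)$, it also vanishes on $H_1(L_+)$.
The homotopy class of $\phi|_{L_+}$ therefore lies in
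\[
\Ext(\Z/2,H_2(Y))=H_2(Y)/2\subset H_2(Y;\F_2).
\]
There it equals the image of the generator of $H_2(C_1;\F_2)$, which is zero. This proves the claim.

When $S$ is closed, we may also assume that $\phi$ sends the generator of $\Z^\epsilon$ to $e^2\in\Sym C_0$. Hence
\[
\cT(\phi)\simeq\cT_0\otimes\Sym\bigl(\Z^b[1]\oplus\Z[2]\bigr)\otimes\Sym\bigl(\Z^{b+\epsilon-1}[2]\bigr)\otimes\Sym C_2 ,
\]
where the generators of the last two factors have weight $2$.
Here $\cT_0=\Z$ if $S$ is open.
If $S$ is closed, $\cT_0$ is the cone of $e^2$ on $\Z[e]/(2e)$, with homology $\Z\oplus\Z/2\oplus\Z$.
The two middle factors have free homology, by~\eqref{eq:iota}.

The last factor is $\Gamma_\Z(w)\Lotimes_{\Gamma_\Z(y)}\Z$, where $y\mapsto2w$.
It becomes $\Z[1/2]$ after inverting $2$, so there is no odd torsion.
At $p=2$, Lemma~\ref{lem:split} identifies it with the tensor product of $\cW$ and the cone of $2w$ on $\Gamma(w)$.
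This cone has homology $R\oplus\bigoplus_{m\geq1}R/2m$, with $R/2m$ in weight $2m$ and cohomological degree $2m$.

By the K\"unneth theorem, the finite summands of order at least $\ell\geq4$ in the $2$-local cohomology are therefore the groups $R/2m$ with $\ell\mid2m$, each tensored with the free part of the homology of the other factors.
That free part has series $P_\Q(S)$.
Passing from cohomology to homology lowers the degree of the torsion by one, which proves~(3).\qed

\end{document}
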